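\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\nb}{\bar n}
\newcommand{\uu}{\langle\bar uu\rangle}
\newcommand{\soft}{^{\rm soft}}
\newcommand{\cS}{{\cal S}}
\newcommand{\fs}{f_{\rm stat}}

\begin{document}

\begin{center}
{\Large\bf The Soft Photon in $B\to\gamma e\nu$ Contributes\\[4pt]
at Leading Power and Is Part of $\lambda_B$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The hadronic component of the photon changes the $B\to\gamma e\nu$ form factors by about 30\%, and this effect is usually treated as a power correction to QCD factorization. We show that it contains a leading-power term. The twist-2 photon distribution amplitude is not power suppressed at its endpoints, where it is determined by a nonlocal quark condensate with two light-like Wilson lines. At large photon energy the twist-2 light-cone sum rule then coincides, to all orders in $\alpha_s$, with the factorization formula evaluated with the leading nonperturbative term of the sum rule for the $B$ meson distribution amplitude. Adding the hadronic photon to the factorization result counts this term twice. We calculate the kernel common to both sum rules to $O(\alpha_s)$ and give the subtracted soft contribution. We also obtain a sum rule for $\lambda_B$ whose leading nonperturbative term is a single vacuum matrix element, with a coefficient known to next-to-leading order. For two standard models of this matrix element the subtraction removes the soft correction or reverses its sign.
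\end{abstract}

\section{Introduction}

The decay $B\to\gamma e\nu$ offers the most direct access to $\lambda_B$, the inverse moment of the $B$ meson distribution amplitude (DA). At large photon energy its form factors factorize \cite{early,fact}, and the leading-power coefficient functions are now known to three loops \cite{N3LO}. Power corrections are much less well understood.

One way to estimate them is a light-cone sum rule with photon DAs \cite{LCSR,BBK}. Ball and Kou \cite{BK} calculated its twist-2 term to $O(\alpha_s)$. They classified this ``soft'' term as suppressed by $1/m_b$ and found that it raises the form factors by about 30\%. Later work resummed its logarithms and added it, as a power correction, to the factorization formula \cite{WS}. The full sum rule, including the pointlike photon, is also known at next-to-leading order (NLO) \cite{JPZ}. A second method uses a dispersion relation in the photon virtuality and gives a negative soft correction \cite{disp,disp2}. Braun and Khodjamirian \cite{disp} asked how the two methods are connected.

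Ref.~\cite{BK} also gave a leading-order sum rule for $\lambda_B$. Braun, Ivanov and Korchemsky \cite{BIK} extended it to NLO (see also \cite{KMM}). In their sum rule the local condensate expansion diverges, and it is replaced by a model of the nonlocal condensate \cite{NLC}. As they point out, no small parameter justifies omitting the other nonlocal condensates.

In this letter we show that the soft photon term of \cite{BK} and the nonperturbative term of \cite{BIK} are, at leading power, the same object. The statement is Eq.~(\ref{main}). It corrects the power counting of the soft term and leads to the subtracted expression (\ref{DG}). It also supplies the missing expansion parameter for $\lambda_B$ and gives the sum rule (\ref{lamSR}).

Two earlier observations are close to ours. Chiral quark models produce a nearly flat photon DA \cite{models}. So do sum rules with nonlocal condensates, which however leave the endpoints undetermined \cite{Pim}. Secondly, Liu, Mecaj, Neubert and Wang \cite{LMNW} derived an endpoint factorization formula for the same light-ray operator in $h\to\gamma\gamma$, where the quark is massive and perturbative. Our Eq.~(\ref{endpoint}) is their formula applied to a light quark in the QCD vacuum. The new results are the nonvanishing of this term in the chiral limit, the identity between the two sum rules, and their consequences.

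\section{Definitions and Outline of the Calculation}\label{sec2}

Let $n,\nb$ be light-like with $n\cdot\nb=2$. The $B$ meson has velocity $v=(n+\nb)/2$ and the photon has momentum $q=En$. The $u$ quark is massless, with charge $e_u=Q_u\sqrt{4\pi\alpha_{\rm em}}$. We write $\Lambda$ for a generic hadronic scale and $a=\alpha_sC_F/(4\pi)$, and use the $\overline{\rm MS}$ scheme. The form factors $F_{A,V}$ are those of \cite{BK}. They are equal for all contributions considered here, and we call their common value $F$.

We take $m_b\to\infty$ at fixed $E$. The transverse weak current is then the static current times $C_b=1+a\,[3\ln(m_b/\mu)-4]$. The heavy quark becomes a straight Wilson line $[0,x]$, and the Borel transformation amounts to setting $x=iv/M$. With $P_-=(1-\slashed v)/2$, the correlation functions for $F$ and for the $B$ meson DA are
\begin{align}
\langle\gamma(q,\epsilon)|\bar u(0)\gamma_\perp^\mu P_-[0,x]u(x)|0\rangle&=-\frac{e_u}{2}\,\epsilon^{*\mu}\,G(E,M),\label{G}\\
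\langle0|\bar u(-i\tau n)\,\slashed nP_-[-i\tau n,0][0,x]u(x)|0\rangle&=T(\tau,M).\label{T}
\end{align}
The second is the correlation function of \cite{BIK}. Their ground-state contributions are
\begin{equation}\label{ground}
G=\frac{E\fs F}{C_bQ_u\sqrt{m_B}}\,e^{-\bar\Lambda/M}+\dots,\qquad
T=\frac12\fs^2\,\varphi_+(\tau)\,e^{-\bar\Lambda/M}+\dots,
\end{equation}
where $\bar\Lambda=m_B-m_b$, $\fs\simeq f_B\sqrt{m_B}$, $\varphi_+(\tau)=\int_0^\infty d\omega\,e^{-\omega\tau}\phi_+(\omega)$ and $\lambda_B^{-1}=\int_0^\infty d\tau\,\varphi_+(\tau)$. Higher states are removed by cutting the spectral representation $\int ds\,e^{-s/M}\rho(s)$ at $s=\omega_0$.

The twist-2 photon DA \cite{BBK} is defined by
\begin{equation}\label{DA}
\begin{split}
\langle\gamma|\bar u(0)\,\slashed{\nb}\gamma_\perp^\mu[0,i\sigma\nb]u(i\sigma\nb)|0\rangle&=-2Ee_u\,\epsilon^{*\mu}\,\Phi(2E\sigma),\\
\Phi(\nu)&=f_\gamma\int_0^1d\xi\,e^{-\xi\nu}\phi_\gamma(\xi).
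\end{split}
\end{equation}
Here $\int_0^1d\xi\,\phi_\gamma=1$ and $f_\gamma=-\chi\uu\approx50\,$MeV, with $\chi$ the magnetic susceptibility. The chirally odd part of $\gamma_\perp^\mu P_-$ is $\frac14(\slashed{\nb}+\slashed n)\gamma_\perp^\mu$, and the $\slashed n$ term is of higher twist. The twist-2 part of $G$, which we call $G\soft$, is therefore $E\,\Phi(E/M)$ at tree level. If $\phi_\gamma$ vanishes linearly at $\xi=0$, then $\Phi\sim1/\nu^2$ and $F\soft\sim1/E^2$, against $1/E$ for the factorization formula. This is the standard counting. It rests entirely on the assumed endpoint behaviour.

We use one published result, the factorization of energetic photon emission. If the field $\bar u(0)$ at the end of a Wilson line produces a real photon much more energetic than all other partons, then at leading power
\begin{equation}\label{rule}
\bar u(0)\ \to\ \frac{e_u}{2}\,H\int_0^\infty d\tau\,\tilde J(2E/\tau)\;\bar u(-i\tau n)[-i\tau n,0]\,\slashed\epsilon^*\slashed n .
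\end{equation}
For a static line this was derived in \cite{fact}, with a hard function $H=H(E,\mu)$. For a light-like line along $\nb$ it was derived in Sec.~3.2 of \cite{LMNW}, and $H=1$. Both derivations work with operators and do not depend on the state in which the soft fields are evaluated. The normalization follows from the tree diagram with a soft antiquark of momentum $k$:
$$ie_u\slashed\epsilon^*\,\frac{i(\slashed q-\slashed k)}{(q-k)^2}\simeq\frac{e_u\,\slashed\epsilon^*\slashed n}{2\omega},\qquad\omega=n\cdot k .$$

The function $\tilde J$ is related to the radiative jet function by $J(-2E\omega)/\omega=\int_0^\infty d\tau\,e^{-\omega\tau}\tilde J(2E/\tau)$. The power $(2E\omega)^\eta$ in $J$ thus becomes $(2E/\tau)^\eta/\Gamma(1-\eta)$. From $J(-p^2)=1+a[\ln^2(p^2/\mu^2)-1-\pi^2/6]$ \cite{fact} one gets
\begin{equation}\label{J}
\tilde J(p^2)=1+a\left[\ln^2\frac{p^2e^{-\gamma_E}}{\mu^2}-1-\frac{\pi^2}{3}\right].
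\end{equation}
Inserting (\ref{rule}) in (\ref{G}) gives
\begin{equation}\label{GT}
G(E,M)=H\int_0^\infty d\tau\,\tilde J(2E/\tau)\,T(\tau,M)
\end{equation}
at leading power. Its ground-state term is the usual factorization formula. For $E\sim m_b$ the only change is that $C_bH$ is replaced by the hard coefficient $C(E,m_b,\mu)$ of \cite{BR}.

The nonperturbative quantity that links the two sum rules is
\begin{equation}\label{S}
\begin{split}
\cS(y,\mu)&=\langle0|\bar u(-i\tau n)[-i\tau n,0]\,\frac{\slashed n\slashed{\nb}}{2}\,[0,i\sigma\nb]u(i\sigma\nb)|0\rangle,\\
f_0(\mu)&=-\frac14\int_0^\infty dy\,\cS(y,\mu).
\end{split}
\end{equation}
By boost invariance $\cS$ depends only on $y=4\tau\sigma$. It is the position-space form of the soft-quark function of \cite{LMNW}. For a massless quark it vanishes in perturbation theory, and at small $y$ it tends to $\uu$ up to logarithms.

We assume that $\cS$ falls at least like $1/y^2$, up to logarithms. This is the counterpart of the behaviour $\phi_+(\omega)\sim\omega$ that is assumed in the factorization formula itself. Our all-order statements follow from this assumption, from (\ref{rule}) and from a light-cone expansion. They have the same status as the usual factorization theorems, and powers are always counted modulo logarithms.

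\section{The Photon Distribution Amplitude near the Endpoint}\label{sec3}

Consider (\ref{DA}) at $\nu=2E\sigma\gg1$. This matrix element is invariant under boosts along the photon direction. In the frame where $\sigma\sim1/\Lambda$ the photon has energy of order $\nu\Lambda$, so (\ref{rule}) applies with corrections of order $1/\nu$. Emission of the photon from the other end of the line carries a factor $e^{-\nu}$.

The Dirac structure becomes $\slashed\epsilon^*\slashed n\slashed{\nb}\gamma_\perp^\mu=\slashed n\slashed{\nb}\slashed\epsilon^*\gamma_\perp^\mu$. The commutator of the two transverse matrices has no vacuum expectation value, by reflection symmetry in the transverse plane. Hence $-2E\,\Phi=\int d\tau\,\tilde J(2E/\tau)\,\cS(4\tau\sigma)$, or
\begin{equation}\label{endpoint}
\Phi(\nu)\ \to\ \Phi_\infty(\nu)\equiv-\frac{1}{4\nu}\int_0^\infty dy\,\tilde J(4\nu/y)\,\cS(y).
\end{equation}
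At tree level this says $f_\gamma\phi_\gamma(0)=f_0$. At one loop, (\ref{J}) and the inverse Laplace transform give
\begin{equation}
f_\gamma\phi_\gamma(\xi\to0)=-\frac14\int_0^\infty dy\,\cS(y)\left\{1+a\left[(L_y+\ln\xi)^2-1-\frac{\pi^2}{2}\right]\right\},
\end{equation}
where $L_y=\ln(y\mu^2e^{2\gamma_E}/4)$.

One might suspect that the integral in (\ref{endpoint}) vanishes and so restores the standard counting. The renormalization group excludes this. Choose $\mu_j^2=\nu\Lambda^2$ and define
$$g=\int_\mu^{\mu_j}\frac{d\mu'}{\mu'}\,\Gamma_{\rm cusp},\qquad
U=\exp\int_\mu^{\mu_j}\frac{d\mu'}{\mu'}\,\Gamma_{\rm cusp}\ln\frac{\mu_j^2}{\mu'^2}\ \ge1 .$$
At leading order in renormalization-group improved perturbation theory the jet function is \cite{fact,LN}
$$J(-p^2)=U\,e^{-2\gamma_Eg}\,\frac{\Gamma(1-g)}{\Gamma(1+g)}\left(\frac{p^2}{\mu_j^2}\right)^g .$$
Passing to $\tilde J$ removes the factor $\Gamma(1-g)$, so that
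\begin{equation}\label{RG}
\nu\,\Phi_\infty(\nu)=-\frac{U\,e^{-2\gamma_Eg}}{4\,\Gamma(1+g)}\left(\frac{4}{\Lambda^2}\right)^g m(g),\qquad
m(g)=\int_0^\infty dy\,y^{-g}\,\cS(y,\mu).
\end{equation}

The function $m(g)$ is analytic for $|{\rm Re}\,g|<1$. If it vanished on an interval, Mellin inversion would give $\cS\equiv0$, which contradicts $\uu\ne0$. Its zeros are therefore isolated. Since $g$ increases strictly with $\nu$, the leading-power term (\ref{RG}) can vanish only at isolated values of $\nu$. The restriction $g<1$ means $\alpha_s(\mu)/\alpha_s(\mu_j)<e^{27/8}\approx29$ for three flavours and is irrelevant in practice. Chiral symmetry breaking thus forces a term of order $1/\nu$ in $\Phi$, although this argument does not fix its size.

It is instructive to give the photon a virtuality $-Q^2$. The tree-level denominator $2E\omega$ becomes $2E\omega+Q^2$, and
\begin{equation}
\Phi_\infty(\nu,Q^2)=-\frac1{4\nu}\int_0^\infty dy\,e^{-yQ^2/(4\nu)}\,\cS(y).
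\end{equation}
For $Q^2\gg\nu\Lambda^2$ this equals $-\uu/Q^2$. Together with the other endpoint it reproduces the known short-distance limit $\chi(Q^2)=2/Q^2$, which checks the sign and the normalization. For $\nu\to\infty$ the endpoint value is $f_0$ at every $Q^2$. No finite sum of vector meson poles can produce such a term, so the analogy with the $\rho$ meson misses it. The asymptotic form $6\xi(1-\xi)$ misses it too, since that form is reached for $\mu\to\infty$ at fixed $\xi$. The sum rule needs $\xi\to0$ at fixed $\mu$.

\section{\boldmath Results for $F_{A,V}\soft$}\label{sec4}

We now take $E\gg M\gg\Lambda$ and set $\nu=E/M$. Both correlation functions are then governed by an antiquark with $\nb\cdot k\sim M$, $k_\perp\sim\Lambda$ and $n\cdot k\sim\Lambda^2/M$. We integrate out fluctuations whose momentum components are all of order $M$, expanding in $k_\perp$ and $n\cdot k$. The operators of lowest twist are $\slashed{\nb}u$ and its derivatives $(\nb\cdot D)^j$. A transverse derivative, a derivative $n\cdot D$, a field strength, the other spinor component or an extra quark pair each costs at least one power of $\Lambda/M$. Summing the derivatives into a light-ray operator gives, with $x_\parallel=i\nb/(2M)$,
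\begin{equation}\label{OPE}
[\infty n,0][0,x]\,\slashed{\nb}u(x)=\int_0^1d\alpha\,K(\alpha)\,[\infty n,0][0,\alpha x_\parallel]\,\slashed{\nb}u(\alpha x_\parallel)+\dots
\end{equation}
The kernel $K$ depends on $M$ and $\mu$ through $\alpha_s$ and $L=\ln[\mu e^{\gamma_E}/(2M)]$. We apply this expansion twice.

First consider $T$. Its chirally odd part has the Dirac structure $-\frac14\slashed n\slashed{\nb}$. For $\tau M\gg1$ the segment along $n$ is infinitely long for the fluctuations that are integrated out. The leading term at fixed $\tau/M$ is therefore
\begin{equation}\label{Tchi}
T_\chi(\tau,M)=-\frac12\int_0^1d\alpha\,K(\alpha)\,\cS(2\alpha\tau/M).
\end{equation}
This range of $\tau$ contributes a term of order $M\Lambda$ to $\int d\tau\,T$. The range $\tau\lesssim1/M$ gives a chirally odd term of order $\uu/M$ only.

Next consider $G\soft$. Its coefficient function is the matrix element for an on-shell quark and antiquark with energies $(1-\xi)E$ and $\xi E$. For generic $\xi$ it is $O(1/\nu^2)$, as in heavy-to-light meson transitions \cite{BBB}. For $\xi\sim1/\nu$ it is of order one, and the loop momenta fall into three classes. Those of order $E$ give $H$. Collinear loops are scaleless. For momenta of order $M$ the energetic quark acts as the Wilson line $[\infty n,0]$, so they give the same kernel $K$. The coefficient function is thus $H\int d\alpha\,K(\alpha)\,e^{-\alpha\xi\nu}$, and
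\begin{equation}\label{Gsoft}
G\soft=HE\int_0^1d\alpha\,K(\alpha)\,\Phi(\alpha\nu)\,[1+O(1/\nu)].
\end{equation}
The $1/(\xi\nu)^2$ fall-off of the coefficient function means that $K(\alpha)=O(\alpha)$ at small $\alpha$. The range $\alpha\lesssim1/\nu$ is then power suppressed, and $\Phi$ may be replaced by $\Phi_\infty$.

Insert (\ref{endpoint}) and substitute $y=2\alpha\tau/M$. The argument of the jet function becomes $4\alpha\nu/y=2E/\tau$, independent of $\alpha$. The prefactor becomes $E\,dy/(4\alpha\nu)=d\tau/2$. The remaining $\alpha$ integral is (\ref{Tchi}), and we obtain our main result:
\begin{equation}\label{main}
\boxed{\;G\soft(E,M)=H(E)\int_0^\infty d\tau\,\tilde J(2E/\tau)\,T_\chi(\tau,M)\,\big[1+O(M/E)\big].\;}
\end{equation}
By Sec.~\ref{sec3}, the right-hand side is of leading power. By (\ref{GT}), it is exactly the part of the factorization formula generated by the leading nonperturbative term in the sum rule for $\varphi_+$. The leading-power terms agree as functions of $M$, so their spectral densities agree and the identity survives continuum subtraction.

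We next calculate $K$ to $O(\alpha_s)$ and verify (\ref{Tchi}) and (\ref{Gsoft}) separately. We use Feynman gauge, $d=4-2\varepsilon$ and $N=\Gamma(1-\varepsilon)\,e^{\varepsilon(2L-\gamma_E)}$. The external antiquark has momentum $k=zMn$. Its matrix element of the light-ray operator in (\ref{OPE}) receives only scaleless corrections. Its interaction with the line along $n$ vanishes because $\slashed n$ annihilates its spinor. Three diagrams remain, and we give them relative to the tree amplitude $e^{-z}$.

The self-energy of the static segment is
\begin{equation}
\delta_{vv}=-4aN\int_0^1dr\,(1-r)\,r^{2\varepsilon-2}=\frac{2aN}{\varepsilon(1-2\varepsilon)} .
\end{equation}
The exchange between the static segment and a light-like segment of length $\tau\gg1/M$ is
\begin{equation}\label{vn}
\delta_{vn}=-4aN\int_0^1dr\int_0^{\tau M}\!dt\,(r^2+2rt)^{\varepsilon-1}\simeq\frac{aN}{\varepsilon^2}-\frac{2aN}{\varepsilon^2}\,(2\tau M)^\varepsilon .
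\end{equation}
The first term is the result for an infinite line and belongs to $K$. The second is the cusp correction to $\cS$.

For the exchange between the antiquark and the static segment we use the following identity for scalar propagators $\Delta$, valid for $k^2=0$:
$$\int d^dw\,\Delta(x-w)\Delta(w-x')\,e^{ikw}=\frac{-i\,\Gamma(-\varepsilon)}{16\pi^{2-\varepsilon}}\,[-(x-x')^2]^\varepsilon\int_0^1d\beta\,e^{ik[(1-\beta)x+\beta x']}.$$
The diagram follows by acting with $i\slashed\partial_x\slashed v$ and integrating $x'=(1-r)x$ along the line. On the antiquark spinor $\slashed k\slashed v=2v\cdot k$, and therefore
\begin{align}
\delta_{qv}&=2aN\int_0^1dr\,r^{2\varepsilon}\int_0^1d\beta\left[\frac1r-\frac{(1-\beta)z}{\varepsilon}\right]e^{\beta rz}\nonumber\\
&=2aN\left\{\frac1{2\varepsilon}-\frac{1-\varepsilon}{\varepsilon(1-2\varepsilon)}\int_0^1db\,(b^{2\varepsilon-1}-1)(e^{bz}-1)\right\}.
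\end{align}
In the second line we integrated by parts in $\beta$ and set $b=\beta r$. The finite part is
\begin{equation}\label{V}
V(z)=2aL-2a\int_0^1db\,\frac{(2L+1)(1-b)+2\ln b}{b}\,(e^{bz}-1),
\end{equation}
which is the vertex correction known from pseudo-distributions \cite{pseudo}. The finite parts of $\delta_{vv}$ and of the first term of (\ref{vn}) are $a(4L+4)$ and $a(2L^2+\pi^2/12)$. With $\alpha=1-b$, the sum is
\begin{equation}\label{K}
\begin{split}
K(\alpha)={}&\left[1+a\left(2L^2+6L+4+\frac{\pi^2}{12}\right)\right]\delta(1-\alpha)\\
&-2a\left[\frac{(2L+1)\alpha+2\ln(1-\alpha)}{1-\alpha}\right]_+ .
\end{split}
\end{equation}
It vanishes linearly at $\alpha=0$, as required.

To verify (\ref{Gsoft}) we calculate $G\soft$ at one loop for arbitrary $\nu$. There is one vertex correction for each quark field, and the self-energy. Gluon exchange between the two quarks does not contribute. It carries a factor $d-4$ from $\gamma^\lambda\sigma^{\mu\rho}\gamma_\lambda=(d-4)\sigma^{\mu\rho}$, and its pole terms either have a second such factor or are annihilated by the spinors. Thus
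\begin{equation}\label{oneloop}
G\soft=Ef_\gamma\int_0^1d\xi\,\phi_\gamma(\xi)\,e^{-\xi\nu}\Big[1+a(4L+4)+V(\xi\nu)+V\big(-(1-\xi)\nu\big)\Big].
\end{equation}
For large $\nu$ we have $\int_0^1db\,b^{\delta-1}(e^{-b\nu}-1)\simeq\Gamma(\delta)\nu^{-\delta}-1/\delta$. Expanding this in $\delta$ and writing $\ln\nu+\gamma_E=L-L_E$, with $L_E=\ln[\mu/(2E)]$, gives
\begin{equation}
V(-\nu)\simeq a\left(2L^2+\frac{\pi^2}{12}\right)-a\left(2L_E^2+2L_E+2+\frac{5\pi^2}{12}\right).
\end{equation}
The first term completes $K$. The second must be $H-1$. The known hard coefficient is \cite{BR}
$$C=1+a\left[-2L_E^2-5L_E-\frac{3-2x_\gamma}{1-x_\gamma}\ln x_\gamma-2\,{\rm Li}_2(1-x_\gamma)-6-\frac{\pi^2}{12}\right],$$
with $x_\gamma=2E/m_b$. For $x_\gamma\to0$ the ratio $C/C_b$ is indeed $1-a(2L_E^2+2L_E+2+5\pi^2/12)$.

To verify (\ref{Tchi}) we need the coefficient of $\uu$ in $\cS$ at small $y$. Let $N_y=\Gamma(1-\varepsilon)\,e^{\varepsilon(L_y-\gamma_E)}$. The cusp diagram is $-2aN_y/\varepsilon^2$, by (\ref{vn}). The exchange between two zero-momentum quarks is $-a\,d\,N_y/\varepsilon$: the Dirac trace gives $d\,p^2$, leaving the Fourier transform of $1/p^4$. Exchanges between a quark and a line are scaleless or vanish through $\slashed n^2=\slashed{\nb}^2=0$. Hence
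\begin{equation}\label{Ssmall}
\cS(y\to0)=\uu\left[1-a\left(L_y^2+4L_y-2+\frac{\pi^2}{6}\right)\right].
\end{equation}
Put $\ell=\ln(\tau\mu e^{\gamma_E})$, so that $L_y=\ell+L$ at $y=2\tau/M$. Eqs.~(\ref{Tchi}), (\ref{K}) and (\ref{Ssmall}) predict
\begin{equation}\label{pred}
T_\chi=-\frac{\uu}{2}\left\{1+a\left[(\ell-L)^2-2\ell^2-4\ell+2L+6-\frac{\pi^2}{12}\right]\right\}.
\end{equation}
The condensate term calculated for arbitrary $\tau M$ in Eq.~(30) of \cite{BIK} is
$$-\frac{\uu}{2}\left\{1+2a\left[3-\frac{5\pi^2}{24}-\ell^2-\ell-\ln(1+2\tau M)-{\rm Li}_2(-2\tau M)\right]\right\}.$$
With $\ln(2\tau M)=\ell-L$ and ${\rm Li}_2(-X)\simeq-\frac12\ln^2X-\pi^2/6$, it reduces to (\ref{pred}) for $\tau M\gg1$. Both checks hold including the constant terms.

The twist-2 term that may be added to the factorization formula is therefore not $G\soft$ but
\begin{equation}\label{DG}
\Delta G=G\soft-HE\int_0^1d\alpha\,K(\alpha)\,\Phi_\infty(\alpha\nu).
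\end{equation}
By (\ref{main}) it is suppressed by $M/E$, and all its coefficient functions have been given above to $O(\alpha_s)$. At tree level, after continuum subtraction and for $E>\omega_0$,
\begin{equation}\label{DF}
\Delta F=\frac{Q_u}{f_B}\,e^{\bar\Lambda/M}\int_0^{\omega_0/E}d\xi\,e^{-\xi E/M}\,\big[f_\gamma\phi_\gamma(\xi)-f_0\big].
\end{equation}
The power correction measures how far the photon DA departs from its endpoint value. A flat DA gives none. In the local duality limit $M\to\infty$, at $E=2\omega_0\approx2\,$GeV, the symmetry and normalization of $\phi_\gamma$ give
\begin{equation}
\Delta F=\frac{Q_u}{2f_B}\,(f_\gamma-f_0)
\end{equation}
for any shape of the DA. Earlier calculations correspond to $f_0=0$.

\section{\boldmath Sum Rule for $\lambda_B$ -- Comparison with QCD Factorization}\label{sec5}

Integrating (\ref{Tchi}) over $\tau$ gives $\int_0^\infty d\tau\,T_\chi=M\kappa f_0$, where $\kappa=\int_0^1d\alpha\,K(\alpha)/\alpha$. The plus distribution in (\ref{K}) contributes
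$$-2a\int_0^1d\alpha\left[2L+1+\frac{2\ln(1-\alpha)}{\alpha}\right]=a\left(-4L-2+\frac{2\pi^2}{3}\right),$$
so that
\begin{equation}
\kappa=1+a\left(2L^2+2L+2+\frac{3\pi^2}{4}\right).
\end{equation}
This term grows linearly with $M$. Unlike a local condensate it has a spectral density extending to large $s$, and it must be continuum subtracted. From
$$Me^{-\delta L}=\frac{e^{-\gamma_E\delta}}{\Gamma(1+\delta)}\int_0^\infty ds\,e^{-s/M}\left(\frac{2s}{\mu}\right)^\delta$$
we read off the replacements $L\to L_s=\ln[\mu/(2s)]$ and $L^2\to L_s^2-\pi^2/6$. The sum rule is
\begin{multline}\label{lamSR}
\frac{\fs^2}{2\lambda_B}\,e^{-\bar\Lambda/M}=\int_0^{\omega_0}ds\,e^{-s/M}\bigg\{\rho_{\rm pert}(s)\\
+f_0\left[1+a\left(2L_s^2+2L_s+2+\frac{5\pi^2}{12}\right)\right]\bigg\}+O(\Lambda^2).
\end{multline}
Here $\rho_{\rm pert}=3s/(2\pi^2)$ at leading order, and its $O(\alpha_s)$ correction follows from \cite{BIK}.

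Before continuum subtraction, the successive terms in (\ref{lamSR}) are of order $M^2$, $M\Lambda$ and $\Lambda^2$. The last comes from the chirally even part of $T$ at fixed $y$, which by boost invariance is $1/M$ times a function of $y$. The expansion parameter is thus $\Lambda/M$. The only nonlocal condensate that enters at first order is (\ref{S}), with its particular Wilson lines.

The sum rule for $\lambda_B$ in \cite{BK} keeps only the leading-order $\rho_{\rm pert}$. The sum of hard and soft terms in that paper therefore involves no double counting, and neither does the full sum rule of \cite{JPZ}. What changes is that part of the soft term belongs in $\lambda_B$. Double counting does arise when the physical $\lambda_B$ is used in the factorization formula and $F\soft$ is added to it. Choosing a model DA that vanishes at the endpoints does not avoid this. A model normalized to the full $f_\gamma$ approximates the whole twist-2 term at physical energies, including its leading-power part.

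To illustrate the size of the effect we take the parameters of \cite{BIK}:
$$\mu=\omega_0=1\,{\rm GeV},\quad M=0.6\,{\rm GeV},\quad\alpha_s=0.5,$$
$$\uu=-(0.24\,{\rm GeV})^3,\quad m_0^2=0.8\,{\rm GeV}^2,$$
where $m_0^2$ parametrizes the mixed condensate. Their Eq.~(15) gives $\frac12\fs^2e^{-\bar\Lambda/M}=0.0469\,$GeV$^3$. Their Eq.~(38) gives a perturbative contribution of $1.23\,$GeV$^{-1}$ to $\lambda_B^{-1}$. In the new term, $\int_0^{\omega_0}ds\,e^{-s/M}=0.487\,$GeV. The weighted averages of $L_s$ and $L_s^2$ are $0.745$ and $1.91$, so the square bracket averages to $1.61$. We find
\begin{equation}\label{num}
\lambda_B^{-1}(1\,{\rm GeV})\approx\left[1.23+0.83\,\frac{f_0}{50\,{\rm MeV}}\right]{\rm GeV}^{-1}.
\end{equation}
The modelled nonperturbative term in \cite{BIK} is $0.26$--$0.83\,$GeV$^{-1}$ for these parameters. The omitted terms in (\ref{num}) are not negligible. For example, cutting the integral for $f_0$ at $y=1/M^2$ would add $\uu/(4M)$ to (\ref{lamSR}) and lower $\lambda_B^{-1}$ by $0.12\,$GeV$^{-1}$.

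For the photon DA we take the simplest shape with the right normalization and endpoint value,
$$f_\gamma\phi_\gamma(\xi)=f_0+(f_\gamma-f_0)\,6\xi(1-\xi).$$
Eq.~(\ref{DF}) then gives $\Delta F=(1-f_0/f_\gamma)\,F_{\rm as}$ for every $E>\omega_0$. Here $F_{\rm as}$ is the twist-2 term for the asymptotic DA, which dominates the estimate $0.07$--$0.09$ of \cite{BK} at maximal photon energy. Table~\ref{tab} shows three choices of $f_0$. The last uses $\cS=\uu\,e^{-m_0^2y/16}$, which ignores the shape of the Wilson line and gives $f_0=-4\uu/m_0^2$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Input & $f_0$ [MeV] & $\lambda_B$ [GeV] & $\Delta F/F_{\rm as}$\\\hline
DA vanishing at the endpoints & 0 & 0.81 & 1\\
Flat DA, cf.\ \cite{models} & 50 & 0.49 & 0\\
Gaussian nonlocal condensate \cite{NLC} & 69 & 0.42 & $-0.4$\\\hline
\end{tabular}
\caption{\small $\lambda_B$ from (\ref{num}) and the tree-level twist-2 power correction, for $f_\gamma=50\,$MeV. The entries are model illustrations, not determinations.}\label{tab}
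\end{table}

The two quantities cannot be chosen independently. In this illustration the full positive correction $F_{\rm as}$ goes with $\lambda_B\approx0.8\,$GeV. Values below about $0.5\,$GeV, such as the central values of \cite{BIK,KMM}, go with a negative correction that grows as $\lambda_B$ decreases. The dispersive calculation \cite{disp} finds this sign and this trend. A quantitative comparison would also require the pointlike and higher-twist power corrections, each with its own leading-power part removed.

\section{Summary and Conclusions}

The twist-2 hadronic photon contribution to $B\to\gamma e\nu$ is of leading power, because the quark condensate prevents a power suppression of the photon DA at its endpoints. At large energy this contribution equals the factorization formula evaluated with the leading nonperturbative term of the $B$ meson sum rule, Eq.~(\ref{main}). We have derived this identity to all orders, with the assumptions stated in Sec.~\ref{sec2}. We have checked its common kernel at one loop against the known hard coefficient and the known condensate correction.

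The power correction is the subtracted expression (\ref{DG}). The subtracted term appears instead in the sum rule (\ref{lamSR}) for $\lambda_B$, where its coefficient is now known to NLO.

We have not calculated $f_0$, so the size and sign of the remaining correction still depend on one nonperturbative input. The same input controls $\lambda_B$ and the tail of $\Phi(\nu)$, and a lattice calculation of the photon matrix element at large $\nu$ would constrain both. Since (\ref{endpoint}) is independent of the process, other calculations that add photon DA terms to a factorization formula should be examined for the same overlap.

\end{document}
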